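# Analyticity of multiplier semigroups directly from the Rademacher projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Arhancet's theorem that semigroups of selfadjoint contractive Fourier multipliers on an amenable group are analytic on $L^p(\mathrm{VN}(G);E)$ when $E$ is OK-convex. An elementary identity for commuting isometries bounds the derivative of the semigroup by the norm of the Rademacher projection. The proof gives an explicit sector. For abelian groups it works for every K-convex Banach space.

## 1. Introduction

For a Banach space $X$ and $1<p<\infty$, let $K_p(X)$ be the supremum over $n$ of the norm of the Rademacher projection
$$\mathcal Rf=\sum_{k=1}^n\varepsilon_k\,\mathbb E_\varepsilon[\varepsilon_kf]$$
on $L^p(\{-1,1\}^n;X)$. The space $X$ is *K-convex* if $K_p(X)<\infty$, a condition independent of $p$. As in [3], an operator space $E$ is *OK-convex* if the vector-valued Schatten space $S^p(E)$ is K-convex for some, equivalently all, $1<p<\infty$. All spaces are assumed nonzero.

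**Theorem A.** *Let $G$ be a second countable, unimodular, amenable locally compact group. Let $(T_t)_{t\ge0}$ be a weak\* continuous semigroup of selfadjoint contractive Fourier multipliers on $\mathrm{VN}(G)$. Let $E$ be an OK-convex operator space and $1<p<\infty$. Then $(T_t\otimes \mathrm{Id}_E)_{t\ge0}$ extends to a strongly continuous bounded analytic semigroup of contractions on $L^p(\mathrm{VN}(G);E)$.*

*More precisely, let $-A$ be its generator and put $K=K_p(S^p(E))$. Then*
$$\sup_{t>0}\|tAe^{-tA}\|\le K,\qquad \|e^{-zA}\|\le\frac1{1-eK|\sin\arg z|}\quad\text{for }|\arg z|<\arcsin\frac1{eK}.\tag{1}$$

### Previous results

Pisier [10] proved analyticity on $L^p(G;X)$ for abelian $G$, K-convex $X$, and convolution semigroups of symmetric probability measures. Lancien and Le Merdy [7] proved the discrete-time analogue. Arhancet treated amenable discrete groups, first for unital completely positive multipliers [1] and then for selfadjoint contractive ones [2]. Theorem A, without the bounds (1), is his main theorem in [3, Theorem 11].

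The only earlier proof of Theorem A that I know is the one in [3]. It has the following steps.

1. Transfer to Schur multipliers and discretize them.
2. Embed these in completely positive block multipliers.
3. Take a fermionic Rota dilation, and pass to its tensor powers by an absorption lemma.
4. Use finite representability and Pisier's lemma on commuting projections in spaces not containing $\ell^1_n$ uniformly.
5. Conclude by Beurling's analyticity criterion.

### What is new

The new ingredient is identity (2) below, which applies the definition of K-convexity directly. Of the five steps above, only the transfer to Schur multipliers remains, and we prove the direction we need in a few lines. A scalar Gaussian integral and a Taylor series finish the proof and give the bounds (1).

Sections 2–4 contain the whole proof of Theorem A. Section 5 gives two supplements. It removes the operator space hypothesis from the abelian results [3, Theorem 1 and Corollary 14]. It also proves the discrete-time theorem [3, Theorem 17] with an explicit constant.

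The other devices are known. The Følner compression goes back to the transference theorems of Neuwirth–Ricard [9] and Caspers–de la Salle [4]. The Gaussian formula for $e^{-\|v-w\|^2/2}$ is classical, and kernels of this form appear in the present context in [2, Section 4].

## 2. The key lemma

**Lemma 1.** *Let $U(\omega)$ be commuting invertible isometries of a Banach space $X$, indexed by a probability space. Suppose that $\omega\mapsto U(\omega)^{\pm1}x$ is strongly measurable for each $x\in X$. Then*
$$B=\mathbb E\,\frac{2I+U+U^{-1}}4$$
*is a contraction, and $n\|(I-B)B^{n-1}\|\le K_p(X)$ for all $n\ge1$.*

*Proof.* Clearly $\|B\|\le1$. Fix $\omega_1,\dots,\omega_n$, and put $U_k=U(\omega_k)$ and $B_k=(2I+U_k+U_k^{-1})/4$. Then
$$B_k=\frac{I+U_k^{-1}}2\cdot\frac{I+U_k}2,\qquad I-B_k=\frac{I-U_k^{-1}}2\cdot\frac{I-U_k}2.$$
For $\varepsilon\in\{-1,1\}^n$, consider the isometry
$$V(\varepsilon)=\prod_{k:\,\varepsilon_k=-1}U_k=\prod_{k=1}^n\Big(\frac{I+U_k}2+\varepsilon_k\frac{I-U_k}2\Big).$$
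Its Rademacher coefficients are
$$\mathbb E_\varepsilon[\varepsilon_kV]=\frac{I-U_k}2\prod_{j\ne k}\frac{I+U_j}2 .$$
The same formula holds for $V^{-1}$, with each $U_j$ replaced by $U_j^{-1}$. Hence, for $x\in X$,
$$\sum_{k=1}^n(I-B_k)\prod_{j\ne k}B_j\,x=\sum_{k=1}^n\mathbb E_\varepsilon[\varepsilon_kV^{-1}]\;\mathbb E_\varepsilon[\varepsilon_kV]\,x=\mathbb E_\varepsilon\big[V^{-1}\,\mathcal R(Vx)\big].\tag{2}$$
Since every $V(\varepsilon)$ is an isometry, the right side has norm at most
$$\|\mathcal R(Vx)\|_{L^p}\le K_p(X)\|x\|.$$
Now integrate the left side of (2) in $\omega_1,\dots,\omega_n$, one variable at a time. The result is $n(I-B)B^{n-1}x$. ∎

## 3. Background and two routine lemmas

### Vector-valued $L^p$-spaces

For a hyperfinite von Neumann algebra $\mathcal M$ with a normal semifinite faithful trace, Pisier [11, Chapter 3] defines
$$L^p(\mathcal M;E)=\big(\mathcal M\otimes_{\min}E,\;L^1(\mathcal M)\widehat\otimes E\big)_{1/p}.$$
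The case $\mathcal M=B(\ell^2)$ gives $S^p(E)$. The subspace $(\mathcal M\cap L^1(\mathcal M))\otimes E$ is dense, and $\|x\otimes b\|=\|x\|_p\|b\|$. Rescaling the trace only rescales the norm.

By interpolation, a map that is completely contractive on both $L^\infty$ and $L^1$ induces a contraction of the $E$-valued $L^p$-spaces. We use this for two standard kinds of maps.

- The maps $x\mapsto uxu'$, with $u,u'\in\mathcal M$ unitary. They induce invertible isometries.
- *Substochastic* maps: normal completely positive maps $\Phi:\mathcal M\to\mathcal N$ with $\Phi(1)\le1$ and $\tau_{\mathcal N}\circ\Phi\le\tau_{\mathcal M}$. The $L^2$-adjoint $\Phi^*$ is again substochastic, since duality exchanges these two inequalities.

For a bounded operator $D$ on $L^2(\mathcal M)$, we write $\|D\|_{p,E}\le C$ if $D$ preserves $L^2\cap L^p$ and $D\otimes\mathrm{Id}_E$ has norm at most $C$ on $(L^2\cap L^p)\otimes E\subset L^p(\mathcal M;E)$. In that case $D\otimes\mathrm{Id}_E$ extends uniquely to $L^p(\mathcal M;E)$.

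**Lemma 2.** *If $D_j\to D$ strongly on $L^2(\mathcal M)$ and $\|D_j\|_{p,E}\le C$ for all $j$, then $\|D\|_{p,E}\le C$.*

*Proof.* For $x\in L^2\cap L^p$, the sequence $D_jx$ is bounded in the reflexive space $L^p$ and tends to $Dx$ in $L^2$. So $Dx\in L^p$, and $D_jx\to Dx$ weakly in $L^p$. For finite sums it follows that $\sum_iD_jx_i\otimes b_i\to\sum_iDx_i\otimes b_i$ weakly in $L^p(\mathcal M;E)$. The norm is weakly lower semicontinuous. ∎

### Multipliers

Let $G$ be as in Theorem A, let $\lambda$ be its left regular representation, and let $\tau$ be the Plancherel trace. The map $f\mapsto\lambda(f)$ is unitary from $L^2(G)$ onto $L^2(\mathrm{VN}(G))$, and $\lambda(f)$ has integral kernel $f(gh^{-1})$.

A function $m\in L^\infty(G)$ defines two bounded operators:

- the Fourier multiplier $M_m\lambda(f)=\lambda(mf)$ on $L^2(\mathrm{VN}(G))$;
- the Schur multiplier $\widetilde M_m$ on $S^2(L^2(G))=L^2(G\times G)$, which multiplies kernels by $m(gh^{-1})$.

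For either kind, bounded pointwise convergence of a sequence of symbols gives strong convergence on $L^2$, so Lemma 2 applies.

Besides making $\mathrm{VN}(G)$ hyperfinite, amenability enters through two classical facts.

**(a)** There is a Følner sequence: compact sets $F_j$ of positive measure such that $|gF_j\cap F_j|/|F_j|\to1$ for every $g\in G$.

**(b)** A contractive Fourier multiplier $T$ on $\mathrm{VN}(G)$ has a continuous symbol $\varphi$, and $T\lambda_g=\varphi(g)\lambda_g$. Moreover $\varphi(g)=\langle\pi(g)\xi,\eta\rangle$ for a strongly continuous unitary representation $\pi$ and vectors $\xi,\eta$ of norm at most one.

Fact (b) is the isometric identity $MA(G)=B(G)$; see [5, Proposition 1.2 and Corollary 1.8] and [6]. By Plancherel's theorem, $\varphi$ is real when $T$ is selfadjoint.

**Lemma 3.** *For $m\in L^\infty(G)$ we have $\|M_m\|_{p,E}\le\|\widetilde M_m\|_{p,E}$.*

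*Proof.* Let $F\subset G$ be compact with $|F|>0$. Give $B(L^2(G))$ the trace $\mathrm{Tr}/|F|$, and define
$$\Phi:\mathrm{VN}(G)\to B(L^2(G)),\qquad\Phi(x)=1_F\,x\,1_F.$$
If $x\ge0$ and $\tau(x)<\infty$, write $x^{1/2}=\lambda(f)$ with $f\in L^2(G)$. Then
$$\mathrm{Tr}\,\Phi(x)=\int_F\int_G|f(gh^{-1})|^2\,dg\,dh=|F|\,\tau(x).$$
Thus $\Phi$ is substochastic. For $f,f'\in L^2(G)$,
$$\big\langle\widetilde M_m\Phi\lambda(f),\Phi\lambda(f')\big\rangle=\frac1{|F|}\int_F\int_F(mf\overline{f'})(gh^{-1})\,dg\,dh=\int_G\kappa_F\,mf\overline{f'},$$
where $\kappa_F(g)=|gF\cap F|/|F|$. So $M_{\kappa_Fm}=\Phi^*\widetilde M_m\Phi$, and therefore $\|M_{\kappa_Fm}\|_{p,E}\le\|\widetilde M_m\|_{p,E}$. Let $F$ run through a Følner sequence and apply Lemma 2. ∎

## 4. Proof of Theorem A

### Step 1. A single multiplier

Let $\varphi$ be the symbol of a selfadjoint contractive Fourier multiplier, and put $r=(1+e^{\varphi-1})/2$. We claim that
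$$\|M_r\|_{p,E}\le1,\qquad\|M_{n(1-r)r^{n-1}}\|_{p,E}\le K\quad(n\ge1).\tag{3}$$

Since $\varphi$ is real, (b) gives $\varphi(gh^{-1})=\mathrm{Re}\langle\pi(h^{-1})\xi,\pi(g^{-1})\eta\rangle$. The two orbits lie in a separable real Hilbert space. Add two orthogonal coordinates, one for each orbit, to bring the vectors up to unit length. We obtain continuous maps $\alpha,\beta$ from $G$ to the unit sphere of real $\ell^2$ with
$$\varphi(gh^{-1})=\langle\alpha(g),\beta(h)\rangle=1-\tfrac12\|\alpha(g)-\beta(h)\|^2.\tag{4}$$

Let $(\gamma_j)$ be independent standard real Gaussian variables. For $v\in\ell^2$, put $W_\omega(v)=\sum_j\gamma_j(\omega)v_j$ if the series converges, and $W_\omega(v)=0$ otherwise. This function is jointly measurable in $(\omega,v)$. For fixed $v,w$, the difference $W(v)-W(w)$ is a centered Gaussian variable with variance $\|v-w\|^2$.

Let $X=S^p(L^2(G);E)$. Since $L^2(G)$ is separable, $K_p(X)\le K$. Regard functions on $G$ as multiplication operators, and set
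$$U(\omega)x=e^{iW_\omega\circ\alpha}\;x\;e^{-iW_\omega\circ\beta}.$$
These maps induce commuting invertible isometries of $X$. The maps $\omega\mapsto U(\omega)^{\pm1}x$ are strongly measurable into $S^2\cap S^p$ when $x$ has rank one. By density they are strongly measurable on all of $S^2\cap S^p$, and on $X$.

The operator $U(\omega)^{\pm1}$ multiplies kernels by $e^{\pm i(W_\omega(\alpha(g))-W_\omega(\beta(h)))}$. By (4), for either sign this factor has expectation
$$e^{-\|\alpha(g)-\beta(h)\|^2/2}=e^{\varphi(gh^{-1})-1}.$$
So the operator $B$ of Lemma 1 is $\widetilde M_r\otimes\mathrm{Id}_E$. Lemmas 1 and 3 now give (3).

### Step 2. Passage to the semigroup

Let $\psi_t$ be the symbol of $T_t$, so that $T_t\lambda_g=\psi_t(g)\lambda_g$. For each $g$, the function $t\mapsto\psi_t(g)$ is a continuous scalar semigroup with values in $[-1,1]$. Hence $\psi_t=e^{-ta}$, where $a=-\log\psi_1:G\to[0,\infty)$.

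Fix $t>0$ and apply (3) to $\varphi=\psi_{2t/n}$. The resulting functions
$$r_n=\tfrac12\big(1+\exp(e^{-2ta/n}-1)\big)$$
take values in $[0,1]$, and $n(1-r_n)\to ta$ pointwise. Thus
$$r_n^n\to e^{-ta},\qquad n(1-r_n)r_n^{n-1}\to ta\,e^{-ta}$$
pointwise, and all these functions take values in $[0,1]$. Lemma 2 gives
$$\|M_{e^{-ta}}\|_{p,E}\le1,\qquad\|M_{ta\,e^{-ta}}\|_{p,E}\le K.\tag{5}$$

So $(T_t\otimes\mathrm{Id}_E)$ extends to a semigroup of contractions. The first bound in (5) holds for every operator space and every exponent in $(1,\infty)$, since it does not use K-convexity.

For strong continuity, take $x\in\mathrm{VN}(G)\cap L^1$. As $t\to0$, dominated convergence gives $\|T_tx-x\|_2\to0$. Also $\|T_tx-x\|_q\le2\|x\|_q$ for every $1<q<\infty$. Hölder's inequality gives $\|T_tx-x\|_p\to0$. Strong continuity on $L^p(\mathrm{VN}(G);E)$ follows, because the tensors $x\otimes b$ span a dense subspace.

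### Step 3. The Taylor series

For $k\ge1$ we have $(ta)^ke^{-ta}=k^k\big(\tfrac tk\,a\,e^{-ta/k}\big)^k$. By (5),
$$\frac1{k!}\big\|M_{(ta)^ke^{-ta}}\big\|_{p,E}\le\frac{k^kK^k}{k!}\le(eK)^k.$$
Consider the expansion
$$e^{-za}=\sum_{k\ge0}\Big(1-\frac zt\Big)^k\,\frac{(ta)^ke^{-ta}}{k!}\tag{6}$$
on the disc $|1-z/t|<1/(eK)$. It converges uniformly on $G$, since $s^ke^{-s}\le k!$ for $s\ge0$ and $K\ge1$. The corresponding series of operators converges in norm on $L^p(\mathrm{VN}(G);E)$. Therefore $z\mapsto M_{e^{-za}}\otimes\mathrm{Id}_E$ is holomorphic on this disc, and
$$\|M_{e^{-za}}\|_{p,E}\le\frac1{1-eK|1-z/t|}.\tag{7}$$

If $|\arg z|<\arcsin(1/(eK))$, choose $t=|z|^2/\mathrm{Re}\,z$. Then $|1-z/t|=|\sin\arg z|$. This gives the holomorphic extension to the sector and the second bound in (1). In particular, the extension is bounded on every smaller sector.

Finally, the term $k=1$ of (6) identifies $tAe^{-tA}$ with $M_{ta\,e^{-ta}}\otimes\mathrm{Id}_E$. The first bound in (1) therefore follows from (5). ∎

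## 5. Two supplements

### 5.1. Abelian groups need no operator space structure

In [3], the qualitative part of the next theorem is proved under the additional assumption that $X$ is isomorphic to an OK-convex operator space.

**Theorem B.** *Let $G$ be a second countable locally compact abelian group, $X$ a K-convex complex Banach space, and $1<p<\infty$. Every weak\* continuous semigroup of selfadjoint contractive Fourier multipliers on $L^\infty(G)$ induces a strongly continuous bounded analytic semigroup of contractions on $L^p(G;X)$. The bounds (1) hold with $K=K_p(X)$.*

*Proof.* A contractive Fourier multiplier on $L^\infty(G)$ is convolution by a complex measure $\mu$ with $\|\mu\|\le1$ [8, Chapter 0]. Selfadjointness means that $\varphi=\widehat\mu$ is real.

Write $\mu=\mathbb E[\zeta\delta_g]$ for a random pair $(\zeta,g)\in\mathbb T\times G$. To obtain this pair, use the polar decomposition of $\mu$, and divide the remaining mass $1-\|\mu\|$ equally between $(1,0)$ and $(-1,0)$.

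The maps $Uf=\zeta f(\cdot-g)$ are commuting invertible isometries of $L^p(G;X)$. The symbols of $U$ and $U^{-1}$ are complex conjugates, so both have expectation $\varphi$. Thus the operator $B$ of Lemma 1 has symbol $r=(1+\varphi)/2$.

By Fubini's theorem, $K_p(L^p(G;X))=K_p(X)$. So Lemma 1 gives (3) for this $r$, with Bochner norms. Lemma 2 holds for Bochner norms with the same proof. Steps 2 and 3 now apply to symbols on $\widehat G$, with $r_n=(1+e^{-2ta/n})/2$. ∎

### 5.2. Discrete time

Lemma 1 also yields [3, Theorem 17]. Here we borrow Ricard's idea of dilating Schur multipliers with Clifford unitaries [12], and Pisier's device of extracting a coefficient from a periodic holomorphic semigroup [10].

**Theorem C.** *Let $G,E,p,K$ be as in Theorem A, and let $T$ be the square of a selfadjoint contractive Fourier multiplier on $\mathrm{VN}(G)$. Then $T\otimes\mathrm{Id}_E$ is a Ritt operator on $L^p(\mathrm{VN}(G);E)$. More precisely,*
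$$\|T\|_{p,E}\le1,\qquad\sup_{n\ge1}\,n\|(I-T)T^{n-1}\|_{p,E}\le2\exp(2\pi eK).$$

*Proof.* Write $T=M_\varphi^2$, and put $\rho(g,h)=\langle\alpha(g),\beta(h)\rangle$ as in (4). By Lemma 3, it suffices to bound the Schur multipliers with symbols $\rho^2$ and $n(1-\rho^2)\rho^{2n-2}$. We do this for arbitrary continuous unit-vector-valued maps $\alpha,\beta$. By Lemma 2 we may assume that they take values in $\mathbb R^d$: keep the first $d-2$ coordinates, and restore unit length with the last two.

Let $\mathcal A=M_2(\mathbb C)^{\otimes d}$, with normalized trace $\mathrm{tr}$. A *Pauli string* is a tensor product of matrices from $\{1,\sigma_x,\sigma_y,\sigma_z\}$. Conjugations by Pauli strings form an abelian group of involutions, whose average is $y\mapsto\mathrm{tr}(y)1$. The strings $c_j=\sigma_z^{\otimes(j-1)}\otimes\sigma_x\otimes1^{\otimes(d-j)}$ anticommute. So for unit vectors $v,w\in\mathbb R^d$, the matrix $c(v)=\sum_jv_jc_j$ is a selfadjoint unitary, and $\mathrm{tr}(c(v)c(w))=\langle v,w\rangle$.

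Fix $n$ and let $Y=L^p(B(L^2(G))\otimes\mathcal A^{\otimes n};E)$. This is a rescaled $E$-valued Schatten space, so $K_p(Y)\le K$. Let $P_k$ apply $y\mapsto\mathrm{tr}(y)1$ in the $k$-th copy of $\mathcal A$, and put $N=\sum_k(I-P_k)$. Then
$$e^{-zN}=\prod_{k=1}^n\big(P_k+e^{-z}(I-P_k)\big).\tag{8}$$

For $s>0$, the operator $e^{-sN}$ is a convex combination of Pauli conjugations. These are commuting isometric involutions of $Y$, so Lemma 1 applies to $B=(I+e^{-sN})/2$. Take $s=2t/m$ in the bound $m\|(I-B)B^{m-1}\|\le K$ and let $m\to\infty$. This gives $\|tNe^{-tN}\|\le K$ for all $t>0$.

Now use the series (6) with $N$ in place of $a$, and with $t=2\pi eK$. As in (7), it gives $\|e^{-(t+iy)N}\|\le2$ for $|y|\le\pi$. The coefficient of $e^{-z}$ in (8) is
$$Q=\sum_{k=1}^n(I-P_k)\prod_{j\ne k}P_j=\frac1{2\pi}\int_{-\pi}^{\pi}e^{t+iy}\,e^{-(t+iy)N}\,dy.$$
Hence $\|Q\|\le2\exp(2\pi eK)$.

Let $u$ and $u'$ be the unitaries of multiplication by $g\mapsto c(\alpha(g))^{\otimes n}$ and $h\mapsto c(\beta(h))^{\otimes n}$. The map
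$$x\longmapsto(\mathrm{id}\otimes\mathrm{tr}^{\otimes n})\Big(u\;Q\big(u(x\otimes1)u'\big)\;u'\Big)$$
has norm at most $\|Q\|$ on $S^p(L^2(G);E)$. It is a Schur multiplier, whose symbol we compute one tensor factor at a time. Write $v=\alpha(g)$ and $w=\beta(h)$.

- The identity contributes $\mathrm{tr}(c(v)^2c(w)^2)=1$.
- The projection $P_k$ contributes $\big(\mathrm{tr}(c(v)c(w))\big)^2=\rho(g,h)^2$.

So the symbol is $n(1-\rho^2)\rho^{2n-2}$, as required. The same computation with $n=1$, and the contraction $P_1$ in place of $Q$, gives the symbol $\rho^2$. This proves $\|T\|_{p,E}\le1$. ∎
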